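\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cau}{\mathcal C}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Asymptotics of Skew-Orthogonal Polynomials]{Plancherel--Rotach Asymptotics of Skew-Orthogonal Polynomials: Analytic Potentials with Several Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
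We determine the large-degree asymptotics of the skew-orthogonal polynomials of the orthogonal and symplectic matrix ensembles in the whole complex plane, for regular real analytic potentials with any number of cuts. For general potentials, rigorous results were available only away from the support of the equilibrium measure. On the support there were formal predictions, which go back to Eynard. The leading terms are given by Riemann theta functions with the doubled or halved period matrix of the unitary case, and all coefficients are found up to $O(N^{-1})$. In the symplectic case, the oscillations ride on a plateau of order $\sqrt N$ over each cut. We also obtain the skew norms and locate the zeros.
\end{abstract}

\maketitle

\section{Introduction}

The invariant random matrix ensembles of orthogonal ($\beta=1$) and symplectic ($\beta=4$) type are governed by two skew inner products \cite{MM}. For a potential $V$ on $\R$ and an even integer $N$, they are
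\begin{subequations}\label{eq:def}
\begin{equation}
\langle p,q\rangle_1=\int_\R pw\cdot\epsilon(qw)\,dx,\qquad
\langle p,q\rangle_4=\int_\R pw\cdot(qw)'\,dx,\qquad w=e^{-NV/2},
\end{equation}
where $(\epsilon h)(x)=\frac12\int_\R\sgn(x-t)h(t)\,dt$. The skew-orthogonal polynomials $p_N$ and $p_{N+1}$ are the monic polynomials $p$ of degree $N$ and $N+1$ with
\begin{equation}\label{eq:skew}
\langle x^l,p\rangle_\beta=0\qquad(l=0,\ldots,N-1).
\end{equation}
\end{subequations}
They exist by de Bruijn's formulae \cite{dB}. The first one is unique, and the second one is unique up to adding a multiple of the first. As shown by Eynard \cite{E}, $p_N(z)$ is an ensemble average. For $\beta=1$ it is the mean of $\prod(z-x_j)$ over $N$ levels with density proportional to $\prod_{j<l}|x_j-x_l|\prod w(x_j)$. For $\beta=4$ it is the mean of $\prod(z-x_j)^2$ over $N/2$ levels with density proportional to $\prod_{j<l}(x_j-x_l)^4\prod w(x_j)^2$.

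This paper is about the behavior of $p_N$ and $p_{N+1}$ as $N\to\infty$. For orthogonal polynomials ($\beta=2$) and real analytic $V$, the corresponding problem was solved in 1999 by Deift, Kriecherbauer, McLaughlin, Venakides, and Zhou \cite{DKMVZ}. We write $E$ for the support of the equilibrium measure of $V$ and $\rho$ for its density.

\subsection{Special weights}
For the classical weights, the skew-orthogonal polynomials have closed expressions in terms of the orthogonal ones, see Adler, Forrester, Nagao, and van Moerbeke \cite{AFNM}, and their asymptotics can be read off from these. Already for a quartic potential, the connection coefficients obey coupled recurrences, found recently by Benassi and Dell'Atti \cite{BD}. For general weights there is no three-term recurrence; Edelman, Jeong, and Schaub \cite{EJS} compute the polynomials numerically by an Arnoldi process.

\subsection{General potentials}
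Eynard \cite{E} predicted the asymptotics for polynomial potentials with one cut by a formal saddle point analysis, and Ghosh and Pandey \cite{GP} proposed a related ansatz. Borot and Guionnet \cite{BG} proved expansions to all orders, also for several cuts, at a positive distance from $E$. Their method treats $\log(z-x)$ as an analytic perturbation of $V$, so it does not reach the support, where the polynomials oscillate.

For polynomial $V$, Pierce \cite{P} and Little \cite{L} characterized the polynomials by Riemann--Hilbert problems whose size grows with the degree of $V$. We are not aware of an asymptotic analysis of these problems, or of any other proof of asymptotics on $E$ for general potentials, even with one cut. The universality proofs of Deift and Gioev \cite{DG} and Shcherbina \cite{S} bypass the question by using Widom's formulae \cite{W} for the correlation kernels.

\subsection{Uniform asymptotics}
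We solve the problem for all regular real analytic potentials (subject to a mild growth condition on $V'$). Put
\[
g(z)=\int_E\log(z-x)\rho(x)\,dx,\qquad \phi=\tfrac12V-g,\qquad
\nu=\begin{cases}+1,&\beta=1,\\-1,&\beta=4,\end{cases}
\]
and add a constant to $V$ so that $\Re\phi=0$ on $E$. In Theorem~\ref{thm:main} we prove that $p_N=e^{Ng}(f_0+O(N^{-1}))$ off $E$, where
\begin{equation}\label{eq:f0intro}
f_0\;\propto\; S^\nu\,\Xi^2\cdot
\begin{cases}
\theta\big(2(u-u_\infty)+N\Omega+\sigma\,\big|\,2\tau\big),&\beta=1,\\[1mm]
\theta\big(u-u_\infty+\tfrac12(N\Omega-\sigma)\,\big|\,\tfrac12\tau\big),&\beta=4.
\end{cases}
\end{equation}
Here $u$ and $\tau$ are the Abel map and the period matrix attached to $E$, and $S$ is the Szeg\H{o} function of $\pi\rho$; the notation is fixed in Section~\ref{sect:prelim}.\footnote{That the period matrix is rescaled with $\beta$ is known from the expansion of the partition function in \cite{BG}. For $\beta=2$, the underlying sum over filling fractions goes back to \cite{BDE}.} Inside the $j$-th cut we get
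\begin{equation}\label{eq:bulkintro}
p_Nw=2\Re\big(f_{0,+}e^{-N\phi_+}\big)+\llbracket\beta=4\rrbracket\,C_j+O(N^{-1}),\qquad C_j\asymp\sqrt N,
\end{equation}
where the subscripts $\pm$ denote boundary values from above and below, and $\llbracket\cdot\rrbracket$ is $1$ or $0$ according as its content holds or fails. The constants $C_j$ are again theta values. Thus, for $\beta=4$, the usual rule of adding the two boundary values of the outer asymptotics misses the dominant term.

For a single cut $E=[-1,1]$, with $x=\cos\vartheta$, the formula reads
\begin{equation}\label{eq:onecut}
p_Nw=\bigg(\frac{\sqrt{\pi\rho}}{S(\infty)}\bigg)^{\!\nu}\,
\frac{\sin\big(N\pi\int_x^1\rho+\vartheta+\nu\arg S_+\big)}{\sin\vartheta}
+\llbracket\beta=4\rrbracket\,C_0+O(N^{-1}),
\end{equation}
with $C_0=S(\infty)\sqrt{\pi N/2}\,(1+O(N^{-1}))$. The oscillating term is of the kind predicted in \cite{E}.

At the endpoints of $E$, the asymptotics involve $\Ai$ and $\Ai'$, and for $\beta=4$ also the antiderivative of $\Ai$. The polynomials of odd degree are covered in the same way. Corollaries~\ref{cor:norm} and~\ref{cor:zeros} give the skew norms and the zeros.

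\subsection{A model problem with linked endpoints}
Expressing the cases $\beta=1,4$ through $\beta=2$ is the strategy of \cite{AFNM,DG,W}. In Section~\ref{sect:reduction} we apply it to a skew-orthogonal polynomial together with a Cauchy transform. This pair turns out to be an analytic row vector times the $2\times2$ matrix of Fokas, Its, and Kitaev \cite{FIK}, so no larger Riemann--Hilbert problem is needed.

The row vector is pinned down by a model problem whose singular coefficients at the endpoints of $E$ are linked in pairs: across the gaps for $\beta=1$, and across the cuts for $\beta=4$. In Section~\ref{sect:model} we show that this problem is uniquely solvable for all values of the phases $N\Omega$. The two ways of linking account for the two period matrices in \eqref{eq:f0intro}.

\section{Equilibrium Measure and Orthogonal Polynomials}\label{sect:prelim}

This section fixes the notation and states what we use about the case $\beta=2$.

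\subsection{Regular potentials}\label{sect:regular}
Let $V$ be real analytic on $\R$ with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$, and with $V'=O(e^{CV})$ for some $C>0$. The equilibrium measure $\rho(x)\,dx$ minimizes $\iint\log|x-t|^{-1}d\mu(x)\,d\mu(t)+\int V\,d\mu$ among the probability measures $\mu$. Its support is a finite union of \emph{cuts},
\[
E=[a_0,b_0]\cup\cdots\cup[a_d,b_d],\qquad a_0<b_0<\cdots<a_d<b_d.
\]
We put $I=[a_0,b_d]$ and $R(z)=\prod_j(z-a_j)(z-b_j)$. For $j=1,\ldots,d$, the $j$-th \emph{gap} is $(b_{j-1},a_j)$, and $\Omega_j=\int_{a_j}^{b_d}\rho$. The $0$-th gap is $\R\setminus I$. Vectors in $\R^d$ are given the $0$-th component zero, and $\delta_1,\ldots,\delta_d$ are the unit vectors, with $\delta_0=0$.

Adding a constant to $V$ does not change the polynomials, so we arrange that $\Re\phi=0$ on $E$. We assume throughout that $V$ is \emph{regular}: $\Re\phi>0$ on $\R\setminus E$, and $\rho$ is positive inside the cuts and vanishes exactly like a square root at their endpoints. This is the generic case \cite{KM}.

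By an \emph{ellipse} we mean one with foci $a_0$ and $b_d$, or its interior. We fix an open ellipse $U_0$ in which $V$ is analytic. Then $y=\phi'$ is analytic in $U_0\setminus E$, and
\begin{equation}\label{eq:phi}
\phi_\pm(x)=\Re\phi(x)\mp i\pi\int_x^\infty\rho\quad(x\in\R),\qquad y_\pm=\pm i\pi\rho\quad\text{on }E.
\end{equation}
Near an endpoint $x_*$ of $E$ there is a conformal map $\zeta$, real on $\R$, with $\zeta(x_*)=0$, such that $\zeta>0$ and $\Re\phi=\frac23\zeta^{3/2}$ on the adjacent gap. We put $\varsigma=\sgn\zeta'(x_*)$, which is $+1$ at the $b_j$ and $-1$ at the $a_j$. It is also the sign of $y$ on the gap near $x_*$.

\subsection{Theta functions}
Let $H$ be harmonic in $\C\setminus E$ with $H(\bar z)=H(z)$, and let $H$ or $H-\Re z$ be bounded near $\infty$. Then $H$ is the real part of a unique analytic function on $\C\setminus I$ that is real on $\R\setminus I$. Its imaginary part is constant on either side of each gap. We use three such functions, each obtained from a Dirichlet problem:
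\begin{itemize}
\item $u=(u_1,\ldots,u_d)$ is bounded, with $\Re u_l=\frac12\llbracket j<l\rrbracket$ on the $j$-th cut;
\item $\log|S|$ is the Poisson integral of $\frac12\log(\pi\rho)$ for the domain $\overline\C\setminus E$;
\item $P(z)-z$ is bounded, with $\Re P=0$ on $E$.
\end{itemize}
Their values on the $j$-th gap define a matrix $\tau$ and vectors $\sigma,\kappa\in\R^d$ by
\begin{equation}\label{eq:periods}
u_\pm=\Re u\pm\tfrac12\tau\delta_j,\qquad S_\pm=|S|e^{\pm i\pi\sigma_j},\qquad P_\pm=\Re P\pm i\pi\kappa_j.
\end{equation}
On the cuts we have
\begin{equation}\label{eq:cuts}
u_++u_-\in\Z^d,\qquad S_+S_-=\pi\rho,\qquad P_++P_-=0.
\end{equation}
Near an endpoint, $\log|S|-\frac12\log|y|$ is bounded, harmonic off $E$, and zero on $E$. Hence $|S|^2/|y|\to1$ at the endpoints. We write $u_\infty=u(\infty)\in\R^d$ and $S_\infty=S(\infty)>0$.

The map $u$ is the normalized Abel map of the Riemann surface of $\sqrt R$ with base point $b_d$, and $\tau$ is its period matrix. So $\tau$ is symmetric, and $\tau/i$ is real and positive definite. For $2h\in\Z^d$ let
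\[
\theta_h(v\,|\,\tau)=\sum_{n\in\Z^d+h}e^{\pi i\,n\cdot\tau n+2\pi i\,n\cdot v},\qquad\theta=\theta_0,
\]
with $\theta=1$ if $d=0$. Completing the square gives
\begin{equation}\label{eq:theta}
\theta(v+\tau h\,|\,\tau)=e^{-\pi i\,h\cdot\tau h-2\pi i\,h\cdot v}\,\theta_h(v\,|\,\tau).
\end{equation}
For real $v$, the value $\theta_h(v\,|\,\tau)$ is real, and $\theta(v\,|\,\tau)>0$ by Poisson summation.

With $\gamma(z)=\prod_j\big((z-b_j)/(z-a_j)\big)^{1/4}$ we put
\[
\Xi=\frac{\gamma+\gamma^{-1}}{2}\,\frac{\theta(0\,|\,\tau)}{\theta(u-u_\infty\,|\,\tau)},\qquad
\Xi_*=\frac{\gamma-\gamma^{-1}}{2i}\,\frac{\theta(0\,|\,\tau)}{\theta(u+u_\infty\,|\,\tau)}.
\]
These are the building blocks of the outer parametrix in \cite{DIZ,DKMVZ}. The first denominator has no zeros, boundary values included. The second one has just one simple zero in each bounded gap, at the point where $\gamma=1$.\footnote{On the Riemann surface, $1+\gamma^2$ has its poles at $a_0,\ldots,a_d$, and its zeros at the copies of $\infty$ and of these $d$ points on the second sheet. The vector of Riemann constants is the sum of the odd half-periods $u(b_0),\ldots,u(b_{d-1})$, see \cite[VII.1]{FK}, and this sum is congruent to $\sum_ju(a_j)$. The claim follows from the theorems of Abel and Riemann.} Thus $\Xi$ and $\Xi_*$ have no poles and are $O(|z-x_*|^{-1/4})$ at the endpoints. Moreover,
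\begin{equation}\label{eq:Xi}
\Xi_\pm^2=\Xi_{*,\mp}^2\ \text{ on }E,\qquad\Xi(\infty)=1,\qquad
\lim_{z\to\infty}z\,\Xi_*(z)=iL,\quad L=\frac{|E|}4\,\frac{\theta(0\,|\,\tau)}{\theta(2u_\infty\,|\,\tau)}.
\end{equation}

\subsection{Admissible pairs}
For $\omega\in\R^d$, let $M(z;\omega)$ be the $2\times2$ outer parametrix of \cite{DKMVZ}. It is analytic in $\C\setminus I$, equals the identity at $\infty$, is $O(|z-x_*|^{-1/4})$ at the endpoints, and satisfies
\begin{equation}\label{eq:Mjump}
M_+=M_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{on the cuts},\qquad
M_+=M_-\diag(e^{-2\pi i\omega_j},e^{2\pi i\omega_j})\ \text{on the $j$-th gap}.
\end{equation}
It has determinant one, and it is continuous and $\Z^d$-periodic in $\omega$.

A row $(F,G)$, analytic in a neighborhood of $I$ with $I$ removed, is called \emph{admissible} if it has the same jumps and the same endpoint bounds as $M$. Equivalently, $(F,G)=kM$ with a row $k$ that is analytic near $I$.

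Near the $j$-th gap we remove the phases by putting $\tilde F=Fe^{\pm i\pi\omega_j}$ and $\tilde G=Ge^{\mp i\pi\omega_j}$ for $\pm\Im z>0$. At an endpoint $x_*$ of that gap, we define the \emph{edge coefficients} $A,B$ by
\begin{equation}\label{eq:AB}
\tilde F=A\zeta^{-1/4}-B\zeta^{1/4},\qquad\tilde G=i\varsigma\big(A\zeta^{-1/4}+B\zeta^{1/4}\big).
\end{equation}
By \eqref{eq:Mjump} they have no jumps, so they are analytic at $x_*$. The \emph{amplitude} of $(F,G)$ at $x_*$ is
\begin{equation}\label{eq:alpha}
\alpha(x_*)=\frac{A(x_*)}{\zeta'(x_*)}=\varsigma\lim_{x\to x_*,\;x\in\R\setminus E}\tilde F(x)\sqrt{|x-x_*|/|y(x)|}.
\end{equation}

\subsection{Orthogonal polynomials}
Let $\Cau h(z)=\frac1{2\pi i}\int_\R h(x)(x-z)^{-1}dx$. Let $Y$ be the matrix of \cite{FIK} for the weight $w^2$ and degree $N$. Its first column $Y_1$ consists of the monic orthogonal polynomial of degree $N$ and a multiple of the one of degree $N-1$. Its second column is $\Cau(Y_1w^2)$, and $\det Y=1$. We put
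\[
\Psi=Y\diag(w,w^{-1}),\qquad T=Y\diag(e^{-Ng},e^{Ng})=\Psi\diag(e^{N\phi},e^{-N\phi}).
\]
The jump of the second column of $\Psi$ across $\R$ is the first column. The Airy functions
\begin{equation}\label{eq:Aipm}
\Ai_\pm(s)=\tfrac12\big(\pm\Ai(s)+i\Bi(s)\big)=\pm e^{\pm i\pi/3}\Ai(se^{\mp2\pi i/3})
\end{equation}
satisfy the matching relation $\Ai_+-\Ai_-=\Ai$. The steepest descent analysis of \cite{DKMVZ} for regular $V$ gives the following.

\begin{theorem}[\cite{DKMVZ}]\label{thm:DKMVZ}
Let $M=M(\,\cdot\,;N\Omega)$.
\begin{itemize}
\item[(a)] We have $T=M+O(N^{-1})$, uniformly on compact subsets of $\C\setminus E$. The estimate persists under analytic continuation from either half-plane into a fixed neighborhood of any point of a gap. For the second column, the same is true at any interior point of a cut.
\item[(b)] Let the row $k$ be analytic and bounded by $m$ in a fixed neighborhood of an endpoint $x_*$. Then, in a fixed disc around $x_*$ and with $s=N^{2/3}\zeta$,
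\[
k\Psi=2\sqrt\pi\,\big(N^{1/6}A_N,\;N^{-1/6}B_N\big)
\begin{pmatrix}\Ai(s)&\varsigma\Ai_\pm(s)\\ \Ai'(s)&\varsigma\Ai_\pm'(s)\end{pmatrix}\qquad(\pm\Im\zeta>0).
\]
The functions $A_N,B_N$ are analytic and differ by $O(m/N)$ from the edge coefficients of $kM$.
\end{itemize}
\end{theorem}

From now on, estimates on subsets of $\C\setminus E$ are meant to include the analytic continuations across the gaps, as in (a).

\section{The Model Problem and Its Solution}\label{sect:model}

\subsection{Formulation}
Put $D=\diag(1,y)$ for $\beta=1$ and $D=\diag(y,1)$ for $\beta=4$. Given $\omega\in\R^d$, we look for pairs $(f,c)$ with the following properties.
\begin{itemize}
\item[(M1)] The functions $f$ and $ic$ are analytic in $\C\setminus I$ and real on $\R\setminus I$. They continue analytically across the gaps from either side. At infinity, $f=O(z)$ and $c=O(z^{-1})$.
\item[(M2)] The row $(F,G)=(f,c)D$ is admissible.
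\item[(M3)] Its amplitudes satisfy
\[
\begin{aligned}
\beta=1:&\quad\alpha(b_{j-1})=\alpha(a_j)\quad(j=1,\ldots,d),\qquad\alpha(b_d)=-\alpha(a_0),\\
\beta=4:&\quad\alpha(a_j)=\alpha(b_j)\quad(j=0,\ldots,d).
\end{aligned}
\]
\end{itemize}
The problem depends on $\omega$ only modulo $2\Z^d$. We define $\tilde f,\tilde c$ in the same way as $\tilde F,\tilde G$. The functions $\tilde f$ and $\tilde c/i$ are real on the gaps.

Under (M1) and (M2), the product $r=fc=FG/y$ has no jumps. By \eqref{eq:AB}, and since $y=\zeta'\zeta^{1/2}$, it has at most a simple pole at $x_*$, with residue $i\varsigma\alpha(x_*)^2$. Hence
\begin{equation}\label{eq:r}
r(z)=r(\infty)+i\sum_{j=0}^d\bigg(\frac{\alpha(b_j)^2}{z-b_j}-\frac{\alpha(a_j)^2}{z-a_j}\bigg).
\end{equation}
On the cuts we have $G_+=F_-=\overline{F_+}$, so that
\begin{equation}\label{eq:rcut}
r/i=-|F_+|^2/(\pi\rho)\le0.
\end{equation}
In particular, $r\equiv0$ implies $f\equiv c\equiv0$.

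\subsection{Uniqueness}
As is customary for finite-gap problems, we count zeros in the gaps.

\begin{theorem}\label{thm:unique}
For every $\omega\in\R^d$, the only solution of {\rm(M1)--(M3)} with $f(\infty)=0$ is zero.
\end{theorem}

\begin{proof}
We have $r=O(z^{-2})$. Suppose that $r\not\equiv0$.

Let $\beta=1$. Then $Rr$ is a polynomial of degree at most $2d$. Consider a bounded gap. If its two amplitudes vanish, then $Rr$ vanishes at both of its endpoints. Otherwise, by \eqref{eq:AB}, both $\tilde f$ and $\tilde c/i$ have the sign of $\varsigma\alpha(x_*)$ near an endpoint $x_*$, and by (M3) both change sign in the gap. So $Rr$ has at least two zeros, counted with multiplicity, in each of the $d$ closed bounded gaps. It follows that $Rr$ has degree exactly $2d$ and no further zeros. Thus $\alpha(b_d)\ne0$, and $f$ has a simple zero at $\infty$ and none on $\R\setminus I$. Hence $f$ has opposite signs on the two half-lines of $\R\setminus I$. But (M3) says that $\varsigma\alpha$ has the same value at $a_0$ and $b_d$, a contradiction.

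Let $\beta=4$. By \eqref{eq:r} and (M3),
\[
\frac{r(z)}i=\sum_{j=0}^d\frac{\alpha(b_j)^2\,(b_j-a_j)}{(z-a_j)(z-b_j)}.
\]
If $\alpha(b_j)=0$ for some $j$, this is nonnegative on the $j$-th cut, and \eqref{eq:rcut} gives $r\equiv0$. So no amplitude vanishes. Then $r$ has no zeros on $\R\setminus E$ and exactly a double zero at $\infty$. Consequently, $\tilde f$ has constant sign on each component of $\R\setminus E$, and $f$ has a simple zero at $\infty$. Near an endpoint, $\tilde f=\tilde F/y$ has the sign of $\alpha(x_*)$. By (M3), this sign is the same on both sides of each cut. Hence $f$ has the same sign near $+\infty$ and $-\infty$, which is impossible at a simple zero.
\end{proof}

\subsection{Solution by theta functions}
We put
\[
\Theta(v)=\begin{cases}\theta(2v+\omega+\sigma\,|\,2\tau),&\beta=1,\\[1mm]
\theta\big(v+\tfrac12(\omega-\sigma)\,\big|\,\tfrac12\tau\big),&\beta=4,\end{cases}
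\qquad
t_j=\theta_{\delta_j/2}(\omega+\sigma-2u_\infty\,|\,2\tau),
\]
and we let $\xi_j\in\frac12\Z^d$ be the value of $\Re u$ on the $j$-th cut.

\begin{theorem}\label{thm:explicit}
The following two pairs solve {\rm(M1)--(M3)}:
\begin{subequations}\label{eq:solutions}
\begin{align}
f_0&=\frac{S^\nu\,\Xi^2\,\Theta(u-u_\infty)}{S_\infty^\nu\Theta(0)},&
c_0&=-i\,\frac{S^{-\nu}\,\Xi_*^2\,\Theta(-u-u_\infty)}{S_\infty^\nu\Theta(0)},\\[1mm]
f_1&=Pf_0+\kappa\cdot\nabla_\omega f_0,&c_1&=-Pc_0+\kappa\cdot\nabla_\omega c_0.
\end{align}
With $K=\lim_{x\downarrow b_d}\Xi(x)^2\sqrt{x-b_d}>0$, the amplitudes of the first pair are given by
\begin{equation}\label{eq:amplitudes}
\alpha(a_j)=\frac K{S_\infty^\nu\Theta(0)}\cdot\begin{cases}-t_j,&\beta=1,\\ \Theta(\xi_j-u_\infty),&\beta=4,\end{cases}\qquad(j=0,\ldots,d).
\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
The pair $(f_0,c_0)$ satisfies (M1), with $f_0(\infty)=1$ and $c_0=O(z^{-2})$. The endpoint bounds in (M2) hold because $|S|^2\sim|y|\asymp|z-x_*|^{1/2}$. The jump on the cuts follows from \eqref{eq:phi}, \eqref{eq:cuts}, and \eqref{eq:Xi}. By \eqref{eq:theta}, the quotient $\Theta(v)/\theta(v\,|\,\tau)^2$ is multiplied by $e^{-2\pi i(\omega_j+\nu\sigma_j)}$ when $v$ is replaced by $v+\tau\delta_j$. Together with \eqref{eq:periods}, this gives the jumps on the gaps.

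We turn to (M3). On the $j$-th gap, with $v=\Re u-u_\infty$, we get from \eqref{eq:periods} and \eqref{eq:theta} that
\[
S_\infty^\nu\Theta(0)\,\tilde f_0=|S|^\nu
\bigg(\frac{\gamma+\gamma^{-1}}2\,\frac{\theta(0\,|\,\tau)}{\theta_{\delta_j/2}(v\,|\,\tau)}\bigg)^{\!2}\cdot
\begin{cases}\theta_{\delta_j/2}(2v+\omega+\sigma\,|\,2\tau),&\beta=1,\\ \Theta(v),&\beta=4.\end{cases}
\]
The squared factor, multiplied by $\sqrt{|x-x_*|}$, tends at an endpoint to a number $K(x_*)>0$ that depends neither on $\omega$ nor on $\beta$. A shift of the argument by $n\in\Z^d$ multiplies $\theta_{\delta_j/2}$ by $(-1)^{n_j}$. So \eqref{eq:alpha} gives the following values of $S_\infty^\nu\Theta(0)\,\alpha(x_*)/K(x_*)$:
\begin{itemize}
\item for $\beta=1$: $-t_j$ at $b_{j-1}$ and at $a_j$ $(j\ge1)$, $-t_0$ at $a_0$, and $t_0$ at $b_d$;
\item for $\beta=4$: $\Theta(\xi_j-u_\infty)$ at $a_j$ and at $b_j$.
\end{itemize}
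It remains to show that all the $K(x_*)$ are equal. We use that the residues in \eqref{eq:r} add up to zero for every $\omega$, because $f_0c_0=O(z^{-2})$.

For $\beta=4$, this says
\[
\sum_{j=0}^d\big(K(b_j)^2-K(a_j)^2\big)\,\theta\big(v+\xi_j\,\big|\,\tfrac12\tau\big)^2=0\qquad(v\in\R^d).
\]
All Fourier coefficients of $\theta(\,\cdot\,|\frac12\tau)^2$ are positive, and the characters $n\mapsto e^{2\pi in\cdot\xi_j}$ of $\Z^d$ are distinct. Hence $K(a_j)=K(b_j)$ for all $j$.

For $\beta=1$, with $b_{-1}=b_d$, it says
\[
\sum_{j=0}^d\big(K(b_{j-1})^2-K(a_j)^2\big)\,\theta_{\delta_j/2}(v\,|\,2\tau)^2=0\qquad(v\in\R^d).
\]
The $n$-th Fourier coefficient of $\theta_{\delta_j/2}(\,\cdot\,|2\tau)^2$ is $e^{\pi in\cdot\tau n}\lambda(n+\delta_j)$, where $\lambda(n)$ is the sum of $e^{\pi il\cdot\tau l}$ over $l\in n+2\Z^d$. As a function on $(\Z/2\Z)^d$, $\lambda$ has the Fourier transform $l\mapsto\theta(l/2\,|\,\tau)>0$. So its translates are linearly independent, and $K(b_{j-1})=K(a_j)$ for all $j$. This proves (M3) and \eqref{eq:amplitudes}.

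Finally, for real $t$, consider the pair
\[
\big(e^{tP}f_0(\,\cdot\,;\omega+t\kappa),\;e^{-tP}c_0(\,\cdot\,;\omega+t\kappa)\big).
\]
By \eqref{eq:periods} and \eqref{eq:cuts}, it satisfies (M2) for the phases $\omega$. Since $\Re P=0$ at the endpoints, its amplitudes are those of $(f_0,c_0)$ for the phases $\omega+t\kappa$, so it satisfies (M3). Its derivative at $t=0$ is $(f_1,c_1)$, which inherits both properties. It also satisfies (M1), because $c_0=O(z^{-2})$.
\end{proof}

Both pairs are continuous and $2\Z^d$-periodic in $\omega$, and $f_1=z+O(1)$ at infinity.

\section{Reduction to the Orthogonal Polynomials}\label{sect:reduction}

In this section, $p$ is any real polynomial of degree at most $N+1$ that satisfies \eqref{eq:skew}, and $\omega=N\Omega$. We show that $p$ gives rise to an approximate solution of the model problem. All constants are independent of $p$ and of the large even integer $N$.

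\subsection{An exact representation}
We put
\[
\eta=\begin{cases}N\epsilon(pw),&\beta=1,\\-(pw)'/N,&\beta=4,\end{cases}\qquad
q=\frac{\Cau(w\eta)}w,\qquad f_p=pe^{-Ng},\qquad c_p=e^{Ng}\Cau(w\eta).
\]
Thus $pw=f_pe^{-N\phi}$, $q=c_pe^{N\phi}$, and $q_+-q_-=\eta$. Condition \eqref{eq:skew} says that $w\eta$ is orthogonal to all polynomials of degree less than $N$. Let
\[
(\psi,\chi)=\begin{cases}(pw,\;q'/N),&\beta=1,\\(\eta,\;q),&\beta=4.\end{cases}
\]
In both cases $\psi$ is analytic in $U_0$, and $\chi_+-\chi_-=\psi$. So $(\psi,\chi)$ has the same jump as $\Psi$, and the row
\[
k=(\psi,\chi)\,\Psi^{-1}
\]
is analytic in $U_0$. In terms of $f_p$ and $c_p$, its definition reads
\begin{equation}\label{eq:exact}
kT=\begin{cases}(f_p,\;yc_p+c_p'/N),&\beta=1,\\[1mm](yf_p-f_p'/N,\;c_p),&\beta=4.\end{cases}
\end{equation}
We fix an open ellipse $U$ with $\overline U\subset U_0$ and a positively oriented ellipse $\Gamma$ in $U$. The size of $p$ is measured by
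\[
m=\max_{\overline U}\|k\|.
\]

\subsection{Estimates off the support}
We will repeatedly use the following observation.
\begin{itemize}
\item[($*$)] Let $h$ be analytic on a closed ellipse, or on a closed disc with real center, and let $|h|\le|\Im z|^{-l}$ on the boundary. Then $h=O(1)$ on compact subsets of the interior.
\end{itemize}
To see it, apply the maximum principle to $(z-x_1)^l(z-x_2)^lh(z)$, where $x_1,x_2$ are the real boundary points.

\begin{theorem}\label{thm:off}
We have $k=O(m)$ on compact subsets of $U_0$, and
\begin{subequations}
\begin{equation}\label{eq:approx}
(f_p,c_p)=O(m),\qquad(f_p,c_p)D=kM+O(m/N)
\end{equation}
on compact subsets of $U_0\setminus E$. Moreover, with some $\varepsilon>0$,
\begin{gather}
|f_p(z)|\le CN^2m\,(1+|z|)\qquad(z\in\C),\label{eq:crude}\\
\frac1{2\pi i}\oint_\Gamma\frac{c_p(t)}{t-z}\,dt+\llbracket z\text{ \rm outside }\Gamma\rrbracket\,c_p(z)=O\Big(\frac{me^{-\varepsilon N}}{|\Im z|}\Big)\qquad(z\notin\Gamma\cup\R).\label{eq:cauchy}
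\end{gather}
\end{subequations}
\end{theorem}

\begin{proof}
\emph{Step 1: rough bounds for $p$ and $\eta$.} For a polynomial $h$ of degree at most $N+1$, we subtract the Green function of $\overline\C\setminus E$ from $\log|he^{-Ng}|$. The maximum principle then gives
\begin{equation}\label{eq:BW}
|h(z)e^{-Ng(z)}|\le C(1+|z|)\max_E|hw|.
\end{equation}
By Theorem~\ref{thm:DKMVZ}, $Y_1w=O(N^{1/6})$ on $E$. Hence
\begin{equation}\label{eq:Y1}
\|Y_1w\|\le CN^{1/6}(1+|x|)\,e^{-N\Re\phi}\quad\text{on }\R,
\end{equation}
and $\psi=kY_1w=O(N^{1/6}m)$ on $U\cap\R$. For $\beta=1$, this and \eqref{eq:BW} give \eqref{eq:crude}. For $\beta=4$, it shows that $pw$ varies by at most $O(N^2m)$ on $U\cap\R$. At a fixed real point of $U\setminus E$ we have $|pw|\le\frac12\max_E|pw|$ by \eqref{eq:BW}. So $\max_E|pw|=O(N^2m)$, and \eqref{eq:crude} follows again.

Since $\Re\phi\ge V/4$ for large $|x|$, we infer that $\eta=O(N^3m)$ on $\R$, and also on small discs around the real points of $U_0\setminus E$. For $\beta=4$, this uses $\eta=\psi$ near $E$, and $\eta=(yf_p-f_p'/N)e^{-N\phi}$ together with the bound on $V'$ elsewhere.

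\emph{Step 2: a rough bound for $c_p$.} By orthogonality, $Y_1\Cau(w\eta)=\Cau(Y_1w\eta)$. The left side is $c_p$ times the first column of $T$. This column is bounded away from zero on compact subsets of $\C\setminus E$, since $T$ is bounded there and $\det T=1$. So \eqref{eq:Y1} gives $c_p=O(N^4m/|\Im z|)$ on such sets. The continuation of $c_p$ across a gap is $(q\pm\eta)e^{-N\phi}$ and obeys the same bound. By ($*$), we get $c_p=O(N^4m)$ on compact subsets of $U_0\setminus E$.

\emph{Step 3: proof of \eqref{eq:approx} in $U\setminus E$.} Here $kT=kM+O(m/N)=O(m)$. Let $h=c_p$ if $\beta=1$, and $h=f_p$ if $\beta=4$. Then $yh+\nu h'/N=O(m)$ by \eqref{eq:exact}. Suppose that $h=O(N^lm)$ on a small disc, with $l\ge1$. Cauchy's estimate gives $yh=O(N^{l-1}m)$ on any smaller disc. The maximum principle, applied on a circle free of zeros of $y$, gives $h=O(N^{l-1}m)$. After four such steps, $h$ and $h'$ are $O(m)$, and \eqref{eq:approx} follows from \eqref{eq:exact}.

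\emph{Step 4: proof of \eqref{eq:cauchy}.} Let $H$ be analytic on and outside $\Gamma$, with at most a pole at $\infty$, and let $\Pi$ be its polynomial part. Let $\R_\Gamma$ be the part of $\R$ outside $\Gamma$. Fubini's theorem and Cauchy's formula give
\begin{equation}\label{eq:fubini}
\oint_\Gamma H\,\Cau(w\eta)\,dt=\int_{\R_\Gamma}Hw\eta\,dx-\int_\R\Pi w\eta\,dx.
\end{equation}
For $z$ inside $\Gamma$, take $H(t)=e^{Ng(t)}/(t-z)$. Then $\deg\Pi<N$, so the last integral vanishes, and the left side of \eqref{eq:cauchy} equals
\[
\frac1{2\pi i}\int_{\R_\Gamma}\frac{\eta(x)e^{-N\phi(x)}}{x-z}\,dx.
\]
For $z$ outside $\Gamma$, we get the same identity by starting from an ellipse that encloses $z$ and shrinking it to $\Gamma$, since the jump of $c_p$ on $\R\setminus I$ is $\eta e^{-N\phi}$. Now \eqref{eq:cauchy} follows from Step~1.

\emph{Step 5: extension to $U_0$.} By Step~3, $f_p$ and $c_p$ are $O(m)$ on $\Gamma$. On compact sets outside $\Gamma$, the maximum principle for $f_p/(z-a_0)$ gives $f_p,f_p'=O(m)$. Likewise, \eqref{eq:cauchy} gives $c_p=O(m/|\Im z|)$, and hence $c_p'=O(m/|\Im z|^2)$. By \eqref{eq:exact}, $k=O(m/|\Im z|^2)$ on every ellipse in $U_0$ that lies outside $\Gamma$. So ($*$) shows $k=O(m)$ on compact subsets of $U_0$, and Step~3 now applies in $U_0\setminus E$.
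\end{proof}

\subsection{Relations between the endpoints}

\begin{theorem}\label{thm:link}
The amplitudes of the admissible row $kM$ satisfy {\rm(M3)} up to errors $O(m/N)$.
\end{theorem}

\begin{proof}
Fix an endpoint $x_*$ and a small $r_0>0$. Let $z_0$ and $z_\pm$ be the points with $\zeta=r_0$ and $\zeta=r_0e^{\pm2\pi i/3}$. We apply Theorem~\ref{thm:airy} to $a=A_N/\zeta'$ and $b=B_N/\zeta'$, viewed as functions of $\zeta$, where $A_N,B_N$ come from Theorem~\ref{thm:DKMVZ}(b). This yields a constant $\alpha_N=\alpha(x_*)+O(m/N)$ and two functions $X_N,W_N=O(m)$.

Let $\beta=1$. At $z_\pm$ we have $\Re\phi<0$, so $q=c_pe^{N\phi}$ is $O(me^{-\varepsilon N})$ there. We integrate $q'=N\chi$ from $z_\pm$ to $x_*$ and take the difference, which gives $\eta(x_*)=q_+(x_*)-q_-(x_*)$. Then we integrate $\eta'=N\psi$ from $x_*$ to $z_0$. For either value of $\varsigma$, the result is
\[
\eta(z_0)/N=2\sqrt\pi\,N^{1/6}\big(J_+-J_--J_0\big)+O(me^{-\varepsilon N}),
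\]
with the integrals $J_\pm,J_0$ of Theorem~\ref{thm:airy}. By \eqref{eq:three},
\[
\epsilon(pw)(z_0)=2\sqrt{\pi/N}\,\big(\alpha(x_*)+O(m/N)\big).
\]
By \eqref{eq:crude}, $\epsilon(pw)$ is constant up to $O(me^{-\varepsilon N})$ on each closed interval or half-line in $\R\setminus E$. Its limits at $+\infty$ and $-\infty$ are opposite. This gives (M3).

Let $\beta=4$. We integrate $(pw)'=-N\psi$ from $z_0$, where $pw$ is bounded by \eqref{eq:crude}. By \eqref{eq:one}, we get for $|\zeta|\le r_0/2$ that
\begin{equation}\label{eq:edge4}
\frac{pw}{2\sqrt\pi}=N^{1/2}\alpha_N\int_s^\infty\!\Ai(t)\,dt-N^{1/6}X_N\Ai(s)-N^{-1/6}W_N\Ai'(s)+O\big(mN^{-3}|e^{-N\phi}|\big).
\end{equation}

Next, let $Q$ be a closed interval inside the $j$-th cut that reaches into both endpoint discs. Near $Q$, we continue the boundary values analytically. By Theorem~\ref{thm:DKMVZ}(a),
\begin{equation}\label{eq:psibulk}
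\psi=\chi_+-\chi_-=\big(F_++O(m/N)\big)e^{-N\phi_+}+\big(F_-+O(m/N)\big)e^{-N\phi_-},
\end{equation}
where $(F,G)=kM$ and the error terms are analytic. Here we used $G_\pm=\pm F_\mp$ and $\phi_+=-\phi_-$.

The map $\phi_\pm$ takes a neighborhood of $Q$ conformally onto a rectangle. We integrate each of the two terms in \eqref{eq:psibulk} from a point on the side where $\Re\phi_\pm$ is largest, along paths on which $\Re\phi_\pm$ does not increase. Two integrations by parts give, on a smaller neighborhood,
\begin{equation}\label{eq:bulk4}
pw=C_j+\big(F_+/y_++O(m/N)\big)e^{-N\phi_+}+\big(F_-/y_-+O(m/N)\big)e^{-N\phi_-},
\end{equation}
with a constant $C_j$ and analytic error terms.

Now we average \eqref{eq:edge4} and \eqref{eq:bulk4} against a fixed smooth probability density supported in their common real range. Since $y_\pm\ne0$ there, an integration by parts shows that \eqref{eq:bulk4} has the mean $C_j+O(m/N)$. On the same range, each of
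\[
N^{1/6}\Ai(s),\qquad N^{-1/6}\Ai'(s),\qquad N^{1/2}\Big(\int_s^\infty\Ai(t)\,dt-1\Big)
\]
is, up to $O(N^{-1})$, a combination of $\exp(\pm\frac23iN|\zeta|^{3/2})$ with fixed smooth coefficients. So the mean computed from \eqref{eq:edge4} is $2\sqrt{\pi N}\alpha_N+O(m/N)$. Therefore
\begin{equation}\label{eq:plateau}
C_j=2\sqrt{\pi N}\,\big(\alpha(x_*)+O(m/N)\big)
\end{equation}
for both $x_*=a_j$ and $x_*=b_j$. This gives (M3).
\end{proof}

\section{Asymptotics of the Skew-Orthogonal Polynomials}\label{sect:main}

\subsection{The polynomials}
We evaluate \eqref{eq:solutions} at $\omega=N\Omega$. The free multiple of $p_N$ in $p_{N+1}$ is fixed by requiring that $p_{N+1}e^{-Ng}-f_1$ vanish at infinity.

\begin{theorem}\label{thm:main}
Let $V$ be as in Section~\ref{sect:regular}, let $\beta\in\{1,4\}$, and let $l\in\{0,1\}$. Write $p=p_{N+l}$ and $f=f_l$, and let $A,B,\alpha$ be the edge coefficients and amplitudes of $(f_l,c_l)D$. The following formulae hold uniformly as $N\to\infty$ through the even integers.
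\begin{itemize}
\item[(a)] On every closed subset of $\C$ that is disjoint from $E$,
\[
p=e^{Ng}\big(f+O(N^{-1})\big).
\]
\item[(b)] In a fixed complex neighborhood of every closed subinterval of $(a_j,b_j)$,
\[
pw=\big(f_++O(N^{-1})\big)e^{-N\phi_+}+\big(f_-+O(N^{-1})\big)e^{-N\phi_-}+\llbracket\beta=4\rrbracket\,C_j,
\]
with a constant $C_j=2\sqrt{\pi N}\,\big(\alpha(a_j)+O(N^{-1})\big)$.
\item[(c)] In a fixed disc around every endpoint $x_*$, with $s=N^{2/3}\zeta$, we have for $\beta=1$
\[
\frac{pw}{2\sqrt\pi}=N^{1/6}\big(A+O(N^{-1})\big)\Ai(s)+N^{-1/6}\big(B+O(N^{-1})\big)\Ai'(s),
\]
and for $\beta=4$
\begin{multline*}
\frac{pw}{2\sqrt\pi}=N^{1/2}\big(\alpha(x_*)+O(N^{-1})\big)\int_s^\infty\Ai(t)\,dt
-N^{1/6}\Big(\frac B{\zeta'}+O(N^{-1})\Big)\Ai(s)\\
-N^{-1/6}\Big(\frac{A/\zeta'-\alpha(x_*)}\zeta+O(N^{-1})\Big)\Ai'(s).
\end{multline*}
\end{itemize}
\end{theorem}

\begin{proof}
Write $c=c_l$. By (M2), the row $k^0=(f,c)DM^{-1}$ is analytic in $U_0$. By periodicity in $\omega$, it is bounded on compact subsets, uniformly in $N$. Let $k$ be the row attached to $p$ in Section~\ref{sect:reduction}. We claim that
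\begin{equation}\label{eq:claim}
\Delta=\max_{\overline U}\|k-k^0\|=O(N^{-1}).
\end{equation}

Suppose instead that $N\Delta\to\infty$ along a subsequence. Since $m\le C+\Delta$, we have $m/(N\Delta)\to0$. Along a further subsequence, $N\Omega\to\omega^*$ modulo $2\Z^d$, and $(k-k^0)/\Delta\to k^*$ locally uniformly in $U$. Put
\[
(\hat f,\hat c)=(f_p-f,\;c_p-c)/\Delta.
\]
By \eqref{eq:approx}, on compact subsets of $U_0\setminus E$,
\begin{equation}\label{eq:diff}
(\hat f,\hat c)D=\Delta^{-1}(k-k^0)M+o(1).
\end{equation}
So $(\hat f,\hat c)$ converges in $U\setminus E$ away from the zeros of $y$, and by the maximum principle also at those zeros. The limit $(f^*,c^*)$ continues analytically across the gaps, and $(f^*,c^*)D=k^*M(\,\cdot\,;\omega^*)$. Thus it satisfies (M2).

The amplitude of $kM$ at $x_*$ is a linear function of $k(x_*)$ whose coefficients are continuous in $\omega$. Hence Theorems~\ref{thm:explicit} and~\ref{thm:link} show that the limit satisfies (M3).

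By the normalization of $p$, the function $\hat f$ is analytic in $\C\setminus I$ and vanishes at $\infty$. So it converges uniformly outside $\Gamma$, and $f^*(\infty)=0$. The left side of \eqref{eq:cauchy} vanishes if $c_p$ is replaced by $c$. Therefore $\oint_\Gamma c^*(t)(t-z)^{-1}dt=0$ for $z$ inside $\Gamma$, which means that $c^*$ extends analytically to the exterior of $\Gamma$ and vanishes at $\infty$. The symmetries $f^*(\bar z)=\overline{f^*(z)}$ and $c^*(\bar z)=-\overline{c^*(z)}$ pass to the limit, so (M1) holds as well. By Theorem~\ref{thm:unique}, $f^*=c^*=0$.

Now take an ellipse in $U_0$ that encloses $\overline U$. On it, $\hat f=o(1)$ by the maximum principle, and $\hat c=o(1)/|\Im z|$ by \eqref{eq:cauchy}. By \eqref{eq:diff} and ($*$), it follows that $(k-k^0)/\Delta\to0$ uniformly on $\overline U$. This contradicts the definition of $\Delta$ and proves \eqref{eq:claim}.

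In particular, $m=O(1)$, and $k$ may be replaced by $k^0$ in the leading terms of Section~\ref{sect:reduction}. Part (a) follows in $U\setminus E$ from \eqref{eq:approx}, with the maximum principle at the zeros of $y$. It follows outside $\Gamma$ from the maximum principle for $f_p-f$. Part (b) is \eqref{eq:psibulk} for $\beta=1$, and \eqref{eq:bulk4} with \eqref{eq:plateau} for $\beta=4$. Part (c) is Theorem~\ref{thm:DKMVZ}(b) for $\beta=1$. For $\beta=4$ it is \eqref{eq:edge4}, whose remainder can be absorbed into the last two coefficients by \eqref{eq:envelope}.
\end{proof}

\begin{remark}
Finitely many of the regions in (a)--(c) cover $\C$. For $E=[-1,1]$ we have
\[
\Xi^2=\frac{z+\sqrt{z^2-1}}{2\sqrt{z^2-1}},\qquad P=\sqrt{z^2-1},\qquad K=\frac1{\sqrt8},
\]
and (b) turns into \eqref{eq:onecut}. Potentials that are not regular require other local parametrices and are not covered here.
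\end{remark}

\subsection{Skew norms}

\begin{corollary}\label{cor:norm}
With $L$ as in \eqref{eq:Xi},
\[
\langle p_N,p_{N+1}\rangle_\beta=-\frac{2\pi\nu L^2}{(NS_\infty^2)^\nu}\,\frac{\Theta(-2u_\infty)}{\Theta(0)}\,\big(1+O(N^{-1})\big).
\]
\end{corollary}

\begin{proof}
Take $p=p_{N+1}$ and $H=e^{Ng}$ in \eqref{eq:fubini}. Since $\Pi$ is monic of degree $N$, the last integral there is $\nu N^\nu\langle p_N,p_{N+1}\rangle_\beta$. The integral over $\R_\Gamma$ is exponentially small. By \eqref{eq:approx} and \eqref{eq:claim}, $c_p=c_1+O(N^{-1})$ on $\Gamma$. So, up to $O(N^{-1})$, the left side of \eqref{eq:fubini} equals
\[
2\pi i\lim_{z\to\infty}zc_1(z)=2\pi L^2S_\infty^{-2\nu}\,\Theta(-2u_\infty)/\Theta(0).
\]
This number is bounded away from zero, because $\Theta$ is positive and periodic on $\R^d$.
\end{proof}

\begin{remark}
The Gaussian potential $V=2x^2+\text{const}$ provides a check. Here $E=[-1,1]$, $y=2P$, $S=1/\Xi$, and $L=\frac12$. With the monic orthogonal polynomials $\pi_n$, the closed expressions of \cite{AFNM} can be written as
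\[
\begin{aligned}
\beta=1:&\quad p_N=\pi_N,&p_{N+1}w&=-(\pi_Nw)'/(2N),\\
\beta=4:&\quad p_{N+1}=\pi_{N+1},\quad&(p_Nw)'&=-2N\pi_{N+1}w.
\end{aligned}
\]
They lead to $f_0=\Xi$ and $f_0=\Xi^3$, and to the norms $-\pi/(2N)$ and $\pi N/2$ at leading order. This agrees with Theorem~\ref{thm:explicit} and Corollary~\ref{cor:norm}.
\end{remark}

\subsection{Zeros}

\begin{corollary}\label{cor:zeros}
Fix $\varepsilon>0$.
\begin{itemize}
\item[(a)] For $\beta=1$, the zeros of $p_N$ are real and simple. If $N$ is large, every closed bounded gap with $|t_j|\ge\varepsilon$ contains exactly one of them.
\item[(b)] For $\beta=4$, let $Q\subset(a_j,b_j)$ be a closed interval, and let $N\to\infty$ through values for which $|f_{0,+}|\ge\varepsilon$ on $Q$. Then the zeros $z$ of $p_N$ in a small fixed neighborhood of $Q$ with $x=\Re z\in Q$ satisfy
\[
|\Im z|=\frac1{\pi N\rho(x)}\bigg(\frac12\log N+\log\frac{2\sqrt\pi\,\alpha(a_j)}{|f_{0,+}(x)|}+o(1)\bigg).
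\]
\end{itemize}
\end{corollary}

\begin{proof}
(a) Since $\langle p_N,p_N\rangle_1=0$, the function $w\cdot\epsilon(p_Nw)$ is orthogonal to all polynomials of degree at most $N$. So it changes sign at least $N+1$ times, and Rolle's theorem gives $N$ distinct real zeros of $p_N$.

The polynomial $Rf_0c_0$ is nonzero and has degree at most $2d$. By the count in the proof of Theorem~\ref{thm:unique}, it has exactly two zeros in each closed bounded gap. If $t_j\ne0$, it follows that $\tilde f_0$ has exactly one zero in the $j$-th gap, and that this zero is simple. The phases with $|t_j|\ge\varepsilon$ form a compact set modulo $2\Z^d$. On this set, $A(x_*)$ is bounded away from zero at both ends of the gap. Since $|\Ai'(s)|\le C(1+\sqrt s)\Ai(s)$ for $s\ge0$, Theorem~\ref{thm:main}(c) excludes zeros of $p_N$ in the closed gap within a small fixed distance of its ends. On the rest of the gap, Theorem~\ref{thm:main}(a) and Hurwitz's theorem give exactly one zero.

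(b) By symmetry we may assume $\Im z\ge0$. Then $|e^{-N\phi_-}|\le1$. By \eqref{eq:amplitudes}, $\alpha(a_j)$ is positive and bounded away from zero. So, at a zero, Theorem~\ref{thm:main}(b) gives
\[
|f_{0,+}(z)|\,e^{-N\Re\phi_+(z)}=2\sqrt{\pi N}\,\alpha(a_j)\big(1+O(N^{-1/2})\big).
\]
By \eqref{eq:phi}, $-\Re\phi_+(z)=\pi\rho(x)\Im z\,(1+O(\Im z))$. This shows first that $\Im z=O(N^{-1}\log N)$, and then the assertion.
\end{proof}

\appendix

\section{Integrals of Airy-Type Expressions}

The following reduction is integration by parts in the manner of Bleistein \cite{Bl}. For polynomial coefficients, the Airy equation is used to the same end in \cite[Appendix~B]{B}, to integrate the edge expansions of the Hermite and Laguerre functions.

For bounded $\zeta$, with $s=N^{2/3}\zeta$ and $|\arg\zeta|\le\pi$, put $\mathcal E=|\exp(-\frac23N\zeta^{3/2})|$. Then
\begin{equation}\label{eq:envelope}
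C^{-1}N^{-1/3}\mathcal E\le|\Ai(s)|+N^{-1/3}|\Ai'(s)|\le C\mathcal E.
\end{equation}
The upper bound follows from the asymptotics of $\Ai$. The lower bound follows from the constant Wronskian of $\Ai$ and $\Ai_\pm$, since $|\Ai_\pm(s)|+N^{-1/3}|\Ai_\pm'(s)|\le C/\mathcal E$ for $\pm\Im\zeta\ge0$.

\begin{theorem}\label{thm:airy}
Let $a,b$ be analytic and bounded by $m$ for $|\zeta|<2r_0$. For a solution $\mathcal A$ of the Airy equation, write $[a,b]\mathcal A=a(\zeta)\mathcal A(s)+N^{-1/3}b(\zeta)\mathcal A'(s)$. There are a constant $\alpha_N$ and analytic functions $X_N,W_N$ on $|\zeta|\le r_0$, with
\[
\alpha_N=a(0)+O(m/N),\qquad X_N=b+O(m/N),\qquad W_N=\frac{a-a(0)}\zeta+O(m/N),
\]
such that, for $|\zeta|\le r_0/2$,
\begin{subequations}
\begin{equation}\label{eq:one}
\int_{r_0}^\zeta[a,b]\Ai\,d\zeta=-N^{-2/3}\alpha_N\int_s^\infty\Ai(t)\,dt+N^{-1}[X_N,W_N]\Ai+O(mN^{-5}\mathcal E).
\end{equation}
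Moreover, the integrals $J_0=\int_{r_0}^0[a,b]\Ai\,d\zeta$ and $J_\pm=\int_{r_0e^{\pm2\pi i/3}}^0[a,b]\Ai_\pm\,d\zeta$ satisfy
\begin{equation}\label{eq:three}
J_+-J_--J_0=N^{-2/3}\alpha_N+O(mN^{-5}).
\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
The Airy equation gives
\[
\frac1N\frac d{d\zeta}\big([X,W]\mathcal A\big)=[\zeta W,X]\mathcal A+\frac1N[X',W']\mathcal A.
\]
With $X=b$ and $W=(a-a(0))/\zeta$, this becomes
\[
[a,b]\mathcal A=a(0)\mathcal A(s)+\frac1N\frac d{d\zeta}\big([X,W]\mathcal A\big)-\frac1N[X',W']\mathcal A.
\]
We apply the same step to the last term. After five steps in all, we arrive at
\begin{equation}\label{eq:reduce}
[a,b]\mathcal A=\alpha_N\mathcal A(s)+\frac1N\frac d{d\zeta}\big([X_N,W_N]\mathcal A\big)+N^{-5}[a_5,b_5]\mathcal A,
\end{equation}
where $a_5,b_5=O(m)$ for $|\zeta|\le r_0$. None of the coefficients depends on $\mathcal A$.

To get \eqref{eq:one}, we integrate \eqref{eq:reduce} with $\mathcal A=\Ai$ along a path on which $\mathcal E$ does not decrease. If $|\arg\zeta|\le\pi/3$, we go along the real axis to $|\zeta|$ and then along a circular arc. Otherwise, we go along the real axis to $0$ and then along a ray. The contributions of the starting point $r_0$ are exponentially small compared with $m\mathcal E$, and \eqref{eq:envelope} bounds the remainder.

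To get \eqref{eq:three}, we integrate \eqref{eq:reduce} along the three rays, on which the respective Airy functions decay exponentially. The boundary terms at $0$ cancel, because $\Ai_+-\Ai_--\Ai=0$. By \eqref{eq:Aipm} and $\int_0^\infty\Ai(t)\,dt=\frac13$, the integrals of $\Ai_+$, $\Ai_-$, and $\Ai$ from infinity to $0$ along these rays are $\frac13$, $-\frac13$, and $-\frac13$. With the signs in \eqref{eq:three}, they add up to one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFNM} Adler, M., Forrester, P.J., Nagao, T., van Moerbeke, P.: Classical skew orthogonal polynomials and random matrices. J. Stat. Phys. \textbf{99}, 141--170 (2000)

\bibitem{BD} Benassi, C., Dell'Atti, M.: Skew-orthogonal polynomials for a quartic Freud weight: two classes of quasi-orthogonal polynomials. arXiv:2604.22616 (2026)

\bibitem{Bl} Bleistein, N.: Uniform asymptotic expansions of integrals with stationary point near algebraic singularity. Comm. Pure Appl. Math. \textbf{19}, 353--370 (1966)

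\bibitem{BDE} Bonnet, G., David, F., Eynard, B.: Breakdown of universality in multi-cut matrix models. J. Phys. A \textbf{33}, 6739--6768 (2000)

\bibitem{B} Bornemann, F.: Asymptotic expansions of Gaussian and Laguerre ensembles at the soft edge II: level densities. arXiv:2503.12644 (2025)

\bibitem{BG} Borot, G., Guionnet, A.: Asymptotic expansion of $\beta$ matrix models in the multi-cut regime. Forum Math. Sigma \textbf{12}, e13 (2024)

\bibitem{dB} de Bruijn, N.G.: On some multiple integrals involving determinants. J. Indian Math. Soc. \textbf{19}, 133--151 (1955)

\bibitem{DG} Deift, P., Gioev, D.: Random Matrix Theory: Invariant Ensembles and Universality. Amer. Math. Soc., Providence (2009)

\bibitem{DIZ} Deift, P., Its, A.R., Zhou, X.: A Riemann--Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics. Ann. of Math. \textbf{146}, 149--235 (1997)

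\bibitem{DKMVZ} Deift, P., Kriecherbauer, T., McLaughlin, K.T.-R., Venakides, S., Zhou, X.: Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory. Comm. Pure Appl. Math. \textbf{52}, 1335--1425 (1999)

\bibitem{EJS} Edelman, A., Jeong, S., Schaub, S.: Sampling Pfaffian point processes and the symplectic Arnoldi method. arXiv:2605.01202 (2026)

\bibitem{E} Eynard, B.: Asymptotics of skew orthogonal polynomials. J. Phys. A \textbf{34}, 7591--7605 (2001)

\bibitem{FK} Farkas, H.M., Kra, I.: Riemann Surfaces, 2nd edn. Springer, New York (1992)

\bibitem{FIK} Fokas, A.S., Its, A.R., Kitaev, A.V.: The isomonodromy approach to matrix models in 2D quantum gravity. Comm. Math. Phys. \textbf{147}, 395--430 (1992)

\bibitem{GP} Ghosh, S., Pandey, A.: Skew-orthogonal polynomials and random-matrix ensembles. Phys. Rev. E \textbf{65}, 046221 (2002)

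\bibitem{KM} Kuijlaars, A.B.J., McLaughlin, K.T.-R.: Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields. Comm. Pure Appl. Math. \textbf{53}, 736--785 (2000)

\bibitem{L} Little, A.: A Riemann--Hilbert approach to skew-orthogonal polynomials of symplectic type. SIGMA \textbf{20}, 076 (2024)

\bibitem{MM} Mahoux, G., Mehta, M.L.: A method of integration over matrix variables IV. J. Physique I \textbf{1}, 1093--1108 (1991)

\bibitem{P} Pierce, V.U.: A Riemann--Hilbert problem for skew-orthogonal polynomials. J. Comput. Appl. Math. \textbf{215}, 230--241 (2008)

\bibitem{S} Shcherbina, M.: Orthogonal and symplectic matrix models: universality and other properties. Comm. Math. Phys. \textbf{307}, 761--790 (2011)

\bibitem{W} Widom, H.: On the relation between orthogonal, symplectic and unitary matrix ensembles. J. Stat. Phys. \textbf{94}, 347--363 (1999)

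\end{thebibliography}

\end{document}
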